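\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tb}{{\overline T}}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\G}{{\cal G}}

\title{Photon to axion conversion during and after Big Bang Nucleosynthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We calculate the fraction $r_\gamma$ of the CMB energy that a primordial magnetic field converts resonantly into axion-like particles at $T\approx 1$--$65$~keV. This process has been proposed to relax the deuterium tension and to reduce the lithium abundance. We include the refractive index induced by the photon bath itself, and obtain $r_\gamma$ for any axion mass as a single integral. We find three main results. First, for the reference value $g_{\phi\gamma\gamma}B_0=4.2\times10^{-11}$~GeV$^{-1}$\,nG the conversion at $25$--$65$~keV is below $7\times10^{-6}$ for every mass, instead of the $6.3\%$ previously assumed. Second, the photon bath creates a new resonance at $T\approx2$~keV, present even for a massless axion, and suppresses the conversion above $m_\phi\approx0.6$~meV. For $m_\phi=0.2$~meV the same $g_{\phi\gamma\gamma}B_0$ gives $r_\gamma=3$--$5\%$, the size suggested by deuterium, without a helium excess or an excluded spectral distortion. Current limits on $\Neff$ allow up to $2\%$. Third, we derive a bound on the cooling that includes its back-reaction and holds for any number of axions. The cooling histories proposed for lithium exceed it by more than a factor of ten.}

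\begin{document}
\maketitle
\flushbottom

\section{Introduction\label{sec1}}

The light elements and the CMB give two independent measurements of the content of the universe, one at an age of a few minutes and the other at recombination. Both have reached percent precision, so their comparison tests whether photons exchanged energy with other particles in between. Suppose that they lose a fraction $r_\gamma$ of their energy to dark radiation and then thermalize. Two parameters will then take different values at high (H) and low (L) temperatures \cite{Jaeckel,Erken,CIM}.

One is the baryon to photon ratio $\eta=10^{-10}\eta_{10}$, which grows to
\beq
\eta^{\rm L}={\eta^{\rm H}\over(1-r_\gamma)^{3/4}}\,.
\label{eta}
\eeq
There is a hint of such a shift. With the nuclear rates in {\tt PRIMAT} \cite{Pitrou}, deuterium gives $\Omega_bh^2=0.0219\pm0.00022$, while the CMB gives $0.022398\pm0.000095$ \cite{Poulin}. This $2.1\sigma$ difference corresponds to
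\beq
r_\gamma=0.030\pm0.015\,.
\label{target}
\eeq
It is smaller with other nuclear rates \cite{Pisanti} and larger in early-time solutions to the Hubble tension \cite{Giovanetti}. Extra radiation present throughout BBN does not remove it, because it produces too much helium, although a transient boost of the expansion rate does \cite{Poulin}.

The other parameter is the effective number of neutrinos. For $\Neff^{\rm H}=3.044$ it increases by
\beq
\Delta\Neff=\left[\Neff^{\rm H}+{8\over7}\left({11\over4}\right)^{4/3}\right]{r_\gamma\over1-r_\gamma}=7.45\,{r_\gamma\over1-r_\gamma}\,.
\label{neff}
\eeq
For free-streaming radiation, Planck, ACT and BAO data imply $\Delta\Neff<0.17$ at 95\% CL \cite{ACT}, that is, $r_\gamma<0.022$.

Cuesta, Illana and Masip \cite{CIM} have studied a definite cooling mechanism: the resonant conversion of photons into an axion-like majoron (ALM) in a primordial magnetic field \cite{CGIM}. They describe it as a sudden event at a temperature $\Tb$. They find that $r_\gamma=0.063$ at $\Tb=26$~keV fits deuterium, that $r_\gamma=1/3$ at 55~keV lowers the lithium abundance, and that $r_\gamma=0.9$ at 60~keV brings it to the observed value. They suggest that the last case could be realized with several ALMs.

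That work, like the latest studies of resonant conversion before recombination \cite{Cyr,TMS}, does not include the refraction of photons by other thermal photons. Dobrynina, Kartavtsev and Raffelt \cite{DKR} remarked, in a paper on TeV gamma rays, that this effect dominates over the plasma frequency at $2\;{\rm keV}\lesssim T\lesssim30$~keV. To our knowledge its consequences for the cosmological conversion have not been derived. Here we will use it to replace the pair $(\Tb,r_\gamma)$ by a cooling rate calculated from the axion mass and coupling. We will then determine which of the proposed effects on BBN can take place, and for which masses. The treatment is analytic, and the response of the abundances to $\eta$ is taken from the literature.

\section{Review of the resonant conversion\label{sec2}}

Let us consider a pseudoscalar $\phi$, which we will call the axion, with
\beq
{\cal L}\supset-{1\over4}\,g\,\phi\,\widetilde F_{\mu\nu}F^{\mu\nu}-{1\over2}\,m_\phi^2\,\phi^2\,,\qquad g\equiv g_{\phi\gamma\gamma}\,.
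\eeq
As in \cite{CGIM}, we assume a frozen-in magnetic field $B=B_0\,(T/T_0)^2$ of uniform strength and random direction, where $T_0=2.349\times10^{-4}$~eV. Its coherence length must be well above the photon mean free path, which is 0.1 comoving pc at $T=1$~keV. We use Heaviside--Lorentz units, $1\;{\rm nG}=1.95\times10^{-11}\;{\rm eV}^2$, and define
\beq
\xi={g\,B_0\over10^{-11}\;{\rm GeV}^{-1}\,{\rm nG}}\,.
\eeq
The ALM model of \cite{CIM} has $m_\phi=0.5$~eV, $g=1.4\times10^{-11}\;{\rm GeV}^{-1}$ and $B_0=3$~nG, so $\xi=4.2$. The expansion rate is $H=3.05\,T^2/M_P$ with $M_P=1.22\times10^{19}$~GeV. At $T\le65$~keV the $e^+e^-$ pairs carry less than 4\% of the entropy, and we will keep them only in the dispersion relation and the damping rate.

The axion mixes with the photon polarized along the transverse field $B_T=B\sin\vartheta$ \cite{RS}. For an energy $\omega=xT$ the mixing term is $\Delta_M=gB_T/2$ and the level splitting is $\Delta=(m_\gamma^2-m_\phi^2)/2\omega$. Compton scattering keeps the photon occupation at $f_\gamma=1/(e^x-1)$ and damps the off-diagonal element $\varrho$ of the density matrix:
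\beq
\dot\varrho=-\left(i\Delta+{\Gamma\over2}\right)\varrho+i\Delta_M\,(f_\gamma-f_\phi)\,,\qquad \dot f_\phi=2\Delta_M\,{\rm Im}\,\varrho\,,
\eeq
with $\Gamma\approx n_e\sigma_T$. When $\Delta_M\ll\Gamma$ and $|\dot\Delta|\ll\Gamma^2$ we can set $\dot\varrho=0$, which gives the known rate equation (see, {\it e.g.}, \cite{RR})
\beq
\dot f_\phi=\Gamma_\phi\,(f_\gamma-f_\phi)\,,\qquad
\Gamma_\phi={\Delta_M^2\,\Gamma\over\Delta^2+\Gamma^2/4}\simeq\pi g^2B_T^2\,\omega\;\delta(m_\gamma^2-m_\phi^2)\,.
\label{rate}
\eeq
At $T=1.2$~keV and $\xi=4.2$ one has $\Delta_M/\Gamma\le0.03$ and $|\dot\Delta|/\Gamma^2\le0.13/x$ on resonance, and both ratios decrease at higher temperatures. The delta function is justified because the width in $m_\gamma^2$, relative to the squared plasma frequency, is $\omega\Gamma/\omega_p^2\approx2\alpha\omega/3m_e<10^{-2}$.

Each level crossing then multiplies $f_\gamma-f_\phi$ by $e^{-P}$, with
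\beq
P={\pi g^2B_T^2\,\omega\over H\,\left|\partial m_\gamma^2/\partial\ln T\right|_x}\,.
\label{LZ}
\eeq
This exponent does not depend on $\Gamma$, and it coincides with the Landau--Zener result used in \cite{YY,MRS,Cyr}.

The plasma mass of a photon with $\omega\gg\omega_p$ is $(4\alpha/\pi)\int{\rm d}k\,k^2(f_{e^-}+f_{e^+})/E$ \cite{BS}. For Boltzmann statistics, and up to a relative correction of order $T/m_e$ in the first term,
\beq
\omega_p^2=\sqrt{(AT^3)^2+\left[{8\alpha\over\pi}\,m_eT\,K_1\!\left({m_e\over T}\right)\right]^2}\,,\qquad
A={8\zeta(3)\,\alpha\,\eta_e\over\pi\,m_e}\,.
\label{wp}
\eeq
Here $\eta_e=(1-{\rm Y_P}/2)\,\eta=5.26\times10^{-10}$ for $\eta_{10}=6.0$. The pair term is negligible below 17~keV and dominates above 25~keV.

If one sets $m_\gamma^2=AT^3$ there is a single crossing. Its exponent, averaged over directions with $\langle\sin^2\vartheta\rangle=2/3$, is $\langle P\rangle=p\,x$, where
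\beq
p={2\pi g^2B^2\over9HAT^2}=1.52\times10^{-3}\,\xi^2
\label{p}
\eeq
is independent of $T$. Let us define
\beq
F(x)={x^3\over e^x-1}\le F_{\rm max}=1.422\,,\qquad I_n=\int_0^\infty{x^n\,{\rm d}x\over e^x-1}\,,
\eeq
with $I_3=6.494$, $I_4=24.89$ and $I_5=122.1$. Since only one of the two polarizations converts, the energy fraction at first order in $p$ is
\beq
r_0={I_4\over2I_3}\,p=2.92\times10^{-3}\,\xi^2\,.
\label{r0}
\eeq
This is the usual mass-independent result \cite{MRS,Cyr}, and we will use it as our unit.

\section{Conversion in a bath of photons\label{sec3}}

The Euler--Heisenberg interaction gives an isotropic photon gas a refractive index $n-1=44\alpha^2\rho_\gamma/(135\,m_e^4)$, valid for $\omega T\ll m_e^2$ \cite{Tarrach,DKR}. Therefore
\beq
m_\gamma^2=\omega_p^2-C\,x^2\,T^6\,,\qquad C={88\pi^2\alpha^2\over2025\,m_e^4}\,.
\label{mg}
\eeq
With $T$ in keV, $AT^3=2.30\times10^{-8}\,T^3\;{\rm eV}^2$ and $CT^6=3.35\times10^{-10}\,T^6\;{\rm eV}^2$. The analogous term due to the magnetic field, which is the one considered in \cite{CGIM,ED}, is smaller by a factor of order $\rho_B/\rho_\gamma=(B_0/3.24\,\mu{\rm G})^2$.

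The bath term is large. At $T=26$~keV a photon with $x=3$ has $\omega_p^2=0.21\;{\rm eV}^2$ and $Cx^2T^6=0.93\;{\rm eV}^2$, so it cannot be in resonance with an axion of any mass. There is then no common temperature $\Tb$. At each $T$ with $\omega_p>m_\phi$ exactly one energy is resonant,
\beq
x_*(T)=\sqrt{\omega_p^2(T)-m_\phi^2\over C\,T^6}\,.
\label{xs}
\eeq

Let $Q$ be the power per unit volume transferred to empty axion states. From (\ref{rate}) and (\ref{p}) we have $\langle\Gamma_\phi\rangle=3HAT^3\,p\,x\,\delta(m_\gamma^2-m_\phi^2)$. The delta function equals $\delta(x-x_*)/(2Cx_*T^6)$, and we obtain
\beq
{Q\over H\rho_\gamma}={1\over2I_3H}\int_0^\infty{\rm d}x\,F(x)\,\langle\Gamma_\phi\rangle={3\,r_0\over2I_4}\left({T_*\over T}\right)^3F(x_*)\,,
\label{Q}
\eeq
where $T_*=(A/C)^{1/3}=4.09$~keV. At first order in $\xi^2$ the converted fraction is
\beq
r_\gamma=r_0\,\G(m_\phi)\,,\qquad
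\G(m_\phi)={3\over2I_4}\int_{\omega_p>m_\phi}{{\rm d}T\over T}\left({T_*\over T}\right)^3F\big(x_*(T)\big)\,.
\label{master}
\eeq
This is our basic result. It covers both the pair-dominated and the baryon-dominated epochs.\footnote{At $T\gtrsim55$~keV the bath term becomes comparable to the width $\omega\Gamma$, which smooths the peak in (\ref{Q}). The integral (\ref{master}) is unaffected, since it can be done first over $T$ at fixed $x$, with the result (\ref{LZ}).}

Since $F\le F_{\rm max}$, the conversion that occurs above a temperature $T_1$ obeys, for every mass,
\beq
r_\gamma(T\ge T_1)\le r_0\,{F_{\rm max}\over2I_4}\left({T_*\over T_1}\right)^3=3.7\times10^{-7}\,\xi^2\left({25\;{\rm keV}\over T_1}\right)^3.
\label{univ}
\eeq
For $\xi=4.2$ the whole interval $25$--$65$~keV gives $r_\gamma<7\times10^{-6}$.

Let us apply this to the ALM model. For $m_\phi=0.5$~eV the resonance requires $T>26.2$~keV. At $T=27,28,\dots,34$~keV, eq.~(\ref{xs}) gives
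\beq
x_*=1.25,\;\;2.07,\;\;2.85,\;\;3.67,\;\;4.56,\;\;5.55,\;\;6.63,\;\;7.80\,.
\eeq
The trapezoidal rule on these points yields $\G\approx4\times10^{-5}$, so that
\beq
r_\gamma\approx2\times10^{-6}\qquad(m_\phi=0.5\;{\rm eV},\;\xi=4.2)\,.
\eeq
The factor of $3\times10^4$ with respect to the value $0.063$ in \cite{CGIM,CIM} has four sources.
{\it (i)}~The mixing term in eq.~(3.13) of \cite{CGIM} is $1.10\times10^{-13}\,(T/{\rm GeV})^2$~GeV, whereas the parameters given there imply $gB/2=7.8\times10^{-15}\,(T/{\rm GeV})^2$~GeV. This is a factor of 200 in the probability. Our normalization agrees with eq.~(3b) of \cite{Cyr}.
{\it (ii)}~Their eq.~(3.15) assumes $\omega_p^2\propto T^3$, but at 26~keV the pairs make ${\rm d}\ln\omega_p^2/{\rm d}\ln T\approx21$, a factor of 7.
{\it (iii)}~The average over polarizations and directions gives a factor of 3.
{\it (iv)}~The photon bath gives the remaining factor of 6.

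To recover $r_\gamma=0.063$ with this mass one needs $\xi\approx740$, or $B_0\approx0.5\;\mu$G at the same coupling. The conversion would then be spread between 27 and 34~keV.

\section{BBN with a sub-meV axion\label{sec4}}

The factor $(T_*/T)^3$ in (\ref{master}) shows that a nG field can only be efficient at a few keV, where $\omega_p^2=AT^3$. We will use this expression at all temperatures. By (\ref{univ}) with $T_1=17$~keV, this changes $\G$ by at most $4\times10^{-4}$.

In terms of $u=(T_*/T)^3$, eq.~(\ref{xs}) reads $x_*^2=u-u^2/(4x_c^2)$, with
\beq
x_c={m_*\over m_\phi}\,,\qquad m_*={A\over2\sqrt C}={90\,\zeta(3)\over\pi^2\sqrt{22}}\;\eta_e\,m_e=0.628\;{\rm meV}\,.
\eeq
Notice that $\alpha$ cancels in this mass scale. The substitution $u=2x_c^2\,(1-\cos\theta)$ gives $x_*=x_c\sin\theta$, and (\ref{master}) becomes
\beq
\G={x_c^2\over I_4}\int_0^\pi{\rm d}\theta\,\sin\theta\;F(x_c\sin\theta)
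={x_c^4\over I_4}\left({4\over3}-{3\pi\over16}\,x_c+{4\over45}\,x_c^2-{2\over1575}\,x_c^4+\dots\right).
\label{closed}
\eeq
The coefficient of $x_c^n$ in the bracket is $({\sf B}_n/n!)\int_0^\pi\sin^{n+3}\theta\,{\rm d}\theta$, with ${\sf B}_n$ the Bernoulli numbers, and the series converges for $x_c<2\pi$. We give some values in Table~\ref{table1}.

Without the photon bath one would have $\G=1$ for all masses up to 10~meV. We find instead that $\G$ falls like $m_\phi^{-4}$ above $m_*$. For $x_c\gg1$ each endpoint of the integral contributes one unit and $\G\to2$, as long as the field survives and the universe is radiation dominated.

\begin{table}
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
$m_\phi$ [meV] & 0.15 & 0.2 & 0.3 & 0.5 & 1 \\
\hline
$x_c$ & 4.19 & 3.14 & 2.09 & 1.26 & 0.63 \\
$T_{\rm end}$ [keV] & 0.99 & 1.20 & 1.58 & 2.22 & 3.52 \\
$\G$ & 1.71 & 1.01 & 0.361 & 0.073 & 0.006 \\
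$\xi$ for $r_0\,\G=0.02$ & 2.0 & 2.6 & 4.4 & 9.7 & 33 \\
\hline
\end{tabular}
\end{center}
\caption{Maximum resonant energy, final temperature and efficiency of the conversion.\label{table1}}
\end{table}

The two limits have a simple origin. Photons with $x>x_c$ never reach the axion mass in this epoch, while those with $x<x_c$ cross it twice, at
\beq
T_\pm^3=T_*^3\;{1\pm w\over2x^2}\,,\qquad w=\sqrt{1-x^2/x_c^2}\,.
\eeq
The lower crossing is the usual one. It always lies above $T_{\rm end}=(m_\phi^2/A)^{1/3}$. The upper crossing exists only because of the photon bath. Similar pairs of crossings are known to be produced by neutral hydrogen after recombination \cite{MRS,Cyr} and by the magnetized vacuum around neutron stars \cite{Bondarenko}.

Let us now include the saturation of the axion states. Both crossings have the same slope, $|\partial m_\gamma^2/\partial\ln T|=3AT^3w$. Neglecting the change in the photon temperature, a relative correction of order $r_\gamma$, eq.~(\ref{LZ}) gives
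\beq
r_\gamma={1\over2I_3}\int_0^{x_c}{\rm d}x\,F(x)\left\langle1-e^{-P}\right\rangle,\qquad
P={3\,p\,x\over2\,w}\left(\sin^2\vartheta_++\sin^2\vartheta_-\right),
\label{sat}
\eeq
where $\vartheta_\pm$ are the angles to the field at $T_\pm$. This is a continuous increasing function of $\xi$.

It can be bounded on both sides. Integrating $1-e^{-P}\le0.64\sqrt P$ we get
\beq
P-0.43\,P^{3/2}\le1-e^{-P}\le P\,.
\eeq
Set $x=x_c\sin\theta$. By convexity, and for any correlation between the two angles, $\langle P^{3/2}\rangle\le(3p\,x_c\tan\theta)^{3/2}\langle\sin^3\vartheta\rangle$. Using $\langle\sin^3\vartheta\rangle=3\pi/16$, $F\le F_{\rm max}$ and $\int_0^{\pi/2}\cos\theta\,\tan^{3/2}\theta\,{\rm d}\theta=1.854$, we obtain
\beq
r_0\,\G-0.27\,p^{3/2}x_c^{5/2}\le r_\gamma\le r_0\,\G\,.
\eeq
In particular, for $m_\phi=0.2$~meV,
\beq
2.94\times10^{-3}\,\xi^2-2.8\times10^{-4}\,\xi^3\le r_\gamma\le2.94\times10^{-3}\,\xi^2\,.
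\label{two}
\eeq
With $\xi=4.2$ this gives $0.031\le r_\gamma\le0.052$. The coupling and the field of \cite{CIM} do produce a cooling of the size required by (\ref{target}), provided that the axion is 2500 times lighter.

The effect on the abundances follows without a new network calculation. By (\ref{univ}), only about $10^{-4}$ or less of the photon energy is lost above 10~keV, where nucleosynthesis is essentially complete. BBN is therefore standard, with $\eta=\eta^{\rm H}$ and $\Neff=3.044$. The standard abundances scale as ${\rm D/H}\propto\eta^{-1.65}$, ${\rm Y_P}\propto\eta^{0.04}$ and $^7{\rm Li/H}\propto\eta^{2.1}$ \cite{Pitrou}. At fixed $\eta^{\rm L}$, eq.~(\ref{eta}) then implies
\beq
{\Delta({\rm D/H})\over{\rm D/H}}\simeq1.24\,r_\gamma\,,\qquad
{\Delta{\rm Y_P}\over{\rm Y_P}}\simeq-0.03\,r_\gamma\,,\qquad
{\Delta(^7{\rm Li/H})\over^7{\rm Li/H}}\simeq-1.6\,r_\gamma\,.
\eeq

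We must also check that the CMB recovers a blackbody spectrum. Removing an energy fraction ${\rm d}r$ in photons of energy $xT$ leaves a chemical potential
\beq
{\rm d}\mu=1.4\left({3.60\over x}-1\right)J(z)\,{\rm d}r\,,\qquad J(z)\approx\exp\left[-\left({z\over1.98\times10^6}\right)^{5/2}\right],
\eeq
see eqs.~(17) and (18) of \cite{Cyr}. For $m_\phi=0.2$~meV the conversion ends at $z\approx5.1\times10^6$, where $J\approx3\times10^{-5}$. All converted photons have $x<3.60$, and (\ref{sat}) gives $\int{\rm d}r/x\le\pi p\,x_cF_{\rm max}/(2I_3)=0.029$ for $\xi=4.2$. Hence $|\mu|\lesssim5\times10^{-6}$, well below the FIRAS limit of $9\times10^{-5}$ \cite{FIRAS}.

The relevant constraint comes from $\Neff$, since these axions free stream at recombination. The central value $r_\gamma=0.03$ gives $\Delta\Neff=0.23$, above the limit in \cite{ACT}. The value $r_\gamma=0.02$ gives $\Delta\Neff=0.15$ and satisfies it.\footnote{The tighter limit $\Delta\Neff<0.107$ in \cite{GH} uses the abundances under the assumption that the extra radiation is present during BBN, so it does not apply directly. If it did, it would require $r_\gamma<0.014$.} According to (\ref{two}) it is reached for $2.6\le\xi\le3.2$, for example with
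\beq
m_\phi=0.2\;{\rm meV}\,,\qquad g\approx3\times10^{-11}\;{\rm GeV}^{-1}\,,\qquad B_0=1\;{\rm nG}\,.
\label{bench}
\eeq
This point raises D/H by 2.5\% and lowers ${\rm Y_P}$ by only $1.5\times10^{-4}$. At a fixed CMB baryon density the deuterium tension goes from $2.1\sigma$ to $0.7\sigma$. The baryon density inferred from the CMB grows with $\Neff$, however, so the actual gain will be smaller. As a rough estimate, interpolating between the two fits in \cite{CIM} (2.4\% for $\Delta\Neff=0.8$) would leave $1.1\sigma$.

Finally, the upper crossing survives when $m_\phi\to0$, at $T_+=T_*\,x^{-2/3}$. It has $P={3\over2}\,p\,x\sin^2\vartheta$, and $1-e^{-P}\ge P-P^2/2$ gives $r_\gamma\ge r_0\,(1-0.6\,p\,I_5/I_4)$. The condition $r_\gamma<0.022$ then implies
\beq
g\,B_0\lesssim3\times10^{-11}\;{\rm GeV}^{-1}\,{\rm nG}\qquad\mbox{for all }m_\phi\ll0.1\;{\rm meV}\,.
\label{light}
\eeq
Spectral distortions give stronger limits when the field persists until a later resonance \cite{MRS,Cyr}. The bound (\ref{light}) needs the field only at $z\approx10^7$, with $B_0$ its comoving strength at that time. It thus applies also to small-scale fields that dissipate afterwards.

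\section{A generalized scenario\label{sec5}}

The lithium reduction found in \cite{CIM} needs a cooling of order one at $55$--$60$~keV. Let us see whether it can be reached with many axions, a much stronger field and the largest allowed couplings. We take any number of fields $\phi_i$, with arbitrary masses $m_i$ and couplings $g_i$, and make two assumptions:
\beq
g^2\equiv\sum_ig_i^2\le\left(6.6\times10^{-11}\;{\rm GeV}^{-1}\right)^2,\qquad
{\rho_B\over\rho_\gamma}\le b=0.1\,.
\label{hyp}
\eeq
The first one is the limit from horizontal branch stars \cite{Ayala}. It constrains the sum because any axion that is resonant below 65~keV is lighter than 0.4~keV, and all of them are emitted by the stellar core. The second one, assumed throughout the conversion, allows $B_0\approx1\;\mu$G. It is conservative: such a field acts as $\Delta\Neff=0.44$ and raises ${\rm Y_P}$ by about $0.006$, whereas the measured $0.2458\pm0.0013$ lies just below the standard prediction \cite{LBT}.

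For a large $r_\gamma$ the cooling itself drives the plasma through the resonance, so we need an argument that does not expand in $r_\gamma$. With $a$ the scale factor, let
\beq
L=-\ln(1-r_\gamma)=-4\ln{aT\over a_2T_2}
\eeq
be the cooling accumulated since $T_2=65$~keV. If the net power transferred to axions per unit volume is $4qH\rho_\gamma$, energy conservation reads
\beq
{{\rm d}L\over{\rm d}\ln a}=4q\,,\qquad{{\rm d}\ln T\over{\rm d}\ln a}=-(1+q)\,.
\label{evol}
\eeq

The production rates (\ref{rate}) of the different axions add, and the terms proportional to their occupations describe absorption, which can only lower $q$. This includes degenerate fields, where a single linear combination couples to photons. In addition, at a given $T$ the dark radiation can only increase $H$, and above 25~keV the plasma frequency does not depend on $\eta$. It follows that $q\le\bar q(T)$, where
\beq
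4\bar q(T)={1\over2I_3H}\sum_i\int_0^\infty{\rm d}x\,F(x)\,\langle\Gamma_{\phi_i}\rangle
\eeq
is evaluated with $B^2=2b\rho_\gamma$ and $H=3.05\,T^2/M_P$. Notice that $\bar q$ is a function of $T$ alone. Using (\ref{evol}),
\beq
{{\rm d}\over{\rm d}\ln a}\left[L-\int_T^{T_2}{{\rm d}T'\over T'}\,{4\bar q\over1+\bar q}\right]=4q-{4\bar q\,(1+q)\over1+\bar q}={4\,(q-\bar q)\over1+\bar q}\le0\,.
\eeq
The bracket vanishes initially. When the plasma reaches a temperature $T_1$ we therefore have
\beq
L(T_1)\le\int_{T_1}^{T_2}{{\rm d}T\over T}\,{4\bar q\over1+\bar q}\le\int_{T_1}^{T_2}{{\rm d}T\over T}\;4\bar q\,.
\label{lemma}
\eeq
The first-order expression is thus an upper bound on the nonlinear evolution, and the back-reaction cannot produce a runaway.

To bound the last integral we integrate over $T$ at fixed $x$. Let $y=m_e/T$. From (\ref{wp}) and the inequality $K_1(y)/K_0(y)<1+1/(2y)$,
\beq
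\kappa\equiv{{\rm d}\ln\omega_p^2\over{\rm d}\ln T}=2+{y\,K_0(y)\over K_1(y)}>y+{3\over2}\,.
\eeq
At a crossing $Cx^2T^6=\omega_p^2-m_i^2$, so that
\beq
\left.{\partial m_\gamma^2\over\partial\ln T}\right|_x=(\kappa-6)\,\omega_p^2+6m_i^2>\left(y-{9\over2}\right)\omega_p^2>0\,.
\eeq
Because this slope is positive at every crossing, each energy $x$ crosses each mass $m_i$ at most once in the interval.

By (\ref{LZ}), that crossing contributes at most a constant times $g_i^2\,x\,T^3/[(y-9/2)\,\omega_p^2]$. The logarithmic derivative of this function with respect to $T$ is smaller than $3/2-y+y/(y-9/2)$, which is negative for $T\le65$~keV ($y\ge7.86$). Its maximum is then at $T_1$. Summing over $i$ and integrating over $x$, we find
\beq
L(T_1)\le{I_4\over2I_3}\,{2\pi\over3}\left.{g^2B^2\,T\over H\,(y-9/2)\,\omega_p^2}\right|_{T_1}
={1.73\;b\,g^2M_P\,T_1^3\over\left(m_e/T_1-9/2\right)\omega_p^2(T_1)}\,.
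\label{sum}
\eeq
Neither the number of axions nor their masses appear in this bound.

\begin{table}
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
$T_1$ [keV] & 60 & 55 & 50 & 45 & 40 \\
\hline
$\omega_p^2$ [$10^3$ eV$^2$] & 51.0 & 20.6 & 7.02 & 1.92 & 0.388 \\
Upper bound on $L$ & 0.010 & 0.016 & 0.029 & 0.064 & 0.18 \\
\hline
$L$ for $r_\gamma=1/3$, $\Tb=55$ keV & 0 & 0 & 0.38 & 0.41 & 0.41 \\
$L$ for $r_\gamma=0.9$, $\Tb=60$ keV & 0 & 0.35 & 0.73 & 1.15 & 1.62 \\
\hline
\end{tabular}
\end{center}
\caption{The bound (\ref{sum}) for the limiting values in (\ref{hyp}), and the cooling implied by the two lithium scenarios of \cite{CIM}.\label{table2}}
\end{table}

We compare it with the two lithium scenarios in Table~\ref{table2}. A sudden drop from $\Tb$ passes through each intermediate temperature with $L=4\ln(\Tb/T)$, until $L$ reaches $-\ln(1-r_\gamma)$. At 50~keV the two scenarios exceed the bound by factors of 13 and 25. Under the assumptions (\ref{hyp}), resonant conversion can lower $aT$ by at most 0.7\% before the plasma reaches 50~keV, and by 5\% before it reaches 40~keV. The solution to the lithium problem in \cite{CIM} needs a drop of 44\%.

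This argument does not use CMB data. It cannot be avoided by making the axions decay or interact before recombination.

\section{Summary and discussion}

The comparison between deuterium and the CMB is sensitive to a loss of a few percent of the photon energy after the first minutes. Here we have calculated how much energy is lost through resonant conversion into axions. Once the refraction by the photon bath is included, the cooling rate is the Planck function evaluated at a single resonant energy, eq.~(\ref{Q}), for any axion mass.

At the temperatures considered in \cite{CIM} the conversion is inefficient. The 0.5~eV ALM takes about $2\times10^{-6}$ of the photon energy in a 3~nG field, and it would need about $0.5\;\mu$G to take 6.3\%. The two histories proposed for lithium are out of reach for any number of axions, even with a $\mu$G field.

The effect on deuterium can instead be obtained with a nG field if $m_\phi\approx0.2$~meV. The idea of cooling photons after BBN goes back to hidden photons \cite{Jaeckel} and to an axion condensate \cite{Erken}, and its use for the deuterium tension is that of \cite{CGIM,CIM}. What is new in our case is {\it (i)}~the additional resonance at $T\approx2$~keV, together with the limit (\ref{light}) for arbitrarily light axions, {\it (ii)}~the cutoff at $m_*\approx0.6$~meV and the efficiency (\ref{closed}), which replaces the mass-independent conversion strength used so far, and {\it (iii)}~the nonlinear bound (\ref{sum}). The dispersion relation (\ref{mg}) should also modify the resonance of meV hidden photons, which we have not analyzed.

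Our analysis has several limits. We have not fitted the CMB, and the present bound on $\Neff$ leaves room for only part of the shift preferred by deuterium. The sub-meV axion does not have the decays into neutrinos that the ALM uses to address the $H_0$ tension, and it lowers lithium by just 3\%. We have also treated only the mean energy transfer. Variations in the strength and direction of the field will be imprinted on the axions, and may exclude fields that are coherent on the scales probed by the CMB. These perturbations require a separate study.

The scenario in (\ref{bench}) can be tested in two ways. It ties each 1\% increase in D/H to $\Delta\Neff\approx0.06$ at recombination, with no accompanying increase in helium. Its coupling is also only a factor of two below the stellar limit, at a mass accessible to helioscopes.

\end{document}
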